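\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{assump}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{alemma}{Lemma}
\renewcommand{\thealemma}{S.\arabic{alemma}}
\newtheorem{theorem}{Theorem}
\newtheorem{corol}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\negl}{\mathfrak{n}}
\newcommand{\data}{\mathrm{data}}
\newcommand{\ua}{\underline{\alpha}}
\newcommand{\uk}{\underline{k}}
\newcommand{\convd}{\overset{d}{\rightarrow}}
\newcommand{\convp}{\overset{p}{\rightarrow}}

\title{\bf Inference with Generalized Random Forests\\ under Proportional Subsampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

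\begin{document}
\maketitle

\begin{abstract}
Confidence intervals for generalized random forests rest on theorems in which each tree sees a vanishing fraction of the data. Software gives each tree half of the data and keeps its leaves small. I study this second regime for honest trees that use the responses to choose greedily among finitely many random candidate splits. With $d\ge2$ covariates, I prove that the forest is asymptotically normal around the true conditional mean at every interior point. Its mean squared error is at most $(\log n)^{-(d-1)/2+o(1)}$, and the exponent is sharp. The usual little-bags intervals have at least nominal coverage, a new standard error gives exact coverage, and polylogarithmically many trees suffice. The results extend to treatment effects and conditional densities. The proof treats the shape of the cell around the test point as a random walk in a random environment.
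\end{abstract}

\section{Introduction}

Forest estimates of conditional means, treatment effects and conditional densities are routinely reported with confidence intervals. The theory behind these intervals approximates the forest by its H\'ajek projection, and it requires the subsample size $s$ to satisfy $s/n\to0$ (Mentch and Hooker, 2016; Wager and Athey, 2018; Athey, Tibshirani, and Wager, 2019; Peng, Coleman, and Mentch, 2022). Applications use a fixed fraction. The default of the \texttt{grf} package is $s=n/2$, with a minimum node size of five.

The conditional density estimator of Zincenko (2023) illustrates the gap. His theorems take $s\asymp n^\beta$ with $\beta<1$ and require more than $\binom ns/\log\binom ns$ trees, while his main simulations use $s/n$ between $0.2$ and $0.5$ and $2240$ trees. Xu, Zhu, and Shao (2022) describe the normality of forests with large subsamples as an open question. The difficulty is real: with one covariate, forests with a fixed node size and bootstrap resampling are inconsistent (Chetverikov, Shaikh, and Wilhelm, 2026).

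This paper gives a positive answer, in every dimension $d\ge2$, for a class of response-adaptive forests with $s$ proportional to $n$ and a fixed minimum leaf size. There are three results.
\begin{enumerate}
\item The forest is asymptotically normal, centered at the true value. No condition links the tuning parameters to the bias. The mean squared error is at most $(\log n)^{-(d-1)/2+o(1)}$, with equality under pure noise.
\item The bootstrap of little bags, which is the standard error used in practice, yields at least nominal asymptotic coverage.
\item A standard error built from complementary subsamples yields exact asymptotic coverage.
\end{enumerate}

The trees maximize the criterion of Athey et al.\ (2019), which includes the CART criterion, and the regression function needs no additive or other special structure. The main restriction is that each node searches over a bounded random list of candidate splits, as in Extra-Trees (Geurts, Ernst, and Wehenkel, 2006), and that the list has length one with positive probability. Its length may otherwise be any large constant. Exhaustive search over all thresholds, as in \texttt{grf} itself, is not covered.

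The mechanism differs from the one behind earlier limit theorems. The leaf containing the test point $x$ has volume of order $1/n$, so each tree averages only a few responses. Its shape, meaning its vector of centered log side lengths, varies from tree to tree, and leaves of very different shapes contain different observations. Normality holds if no single shape dominates the forest. This is delicate because all the trees choose their shapes from the same data. I show that the shape is close to a martingale as the tree grows, and that several trees spread out almost as independent random walks would.

The closest earlier result is that of Shi, Bhattacharjee, Balasubramanian, and Polonik (2024). They obtain Gaussian approximations for forests without subsampling whose weights do not depend on the responses. Their bound is informative when the weights are delocalized, which they verify for uniform weights on the potential nearest neighbors of Lin and Jeon (2006). Here the weights come from greedy trees, and their delocalization is the main thing to be proved. The variance exponent $(d-1)/2$ was found by Klusowski (2021) for centered forests, and Arnould, Boyer, and Scornet (2023) prove consistency of interpolating median forests. Neither of those forests uses the responses to split. Little bags are due to Sexton and Laake (2009), and their upward bias is of the kind found by Efron and Stein (1981). My second standard error localizes an unbiased estimator of Wang and Lindsay (2014), which Xu et al.\ (2022) show to be ratio consistent when $s=o(\sqrt n)$. I also borrow the use of several walks in a common environment (see Rassoul-Agha and Sepp\"al\"ainen, 2005), the splitting technique of Nummelin (1978), and the use of supersolutions for martingale small-ball bounds (see Armstrong and Zeitouni, 2016).

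Section 2 defines the forest, Section 3 contains the results, and Section 4 lists open problems. All proofs are in the Supplementary Material.

\paragraph{Notation.} Put $D=d-1$, $L=\log n$ and $w=\lceil(\log L)^2\rceil$. The volume of a set $B$ is $|B|$, the Euclidean norm is $\|\cdot\|$, the transpose is $^\tau$, and $\V$ denotes variance. Positive constants $c,C$ may change from line to line. A sequence of random variables is \emph{negligible} if its first absolute moment is $O(L^{-c})$ for every $c$. I write $\negl$ for any such sequence, and call an event negligible if its indicator is. Thus $e^{-cw}$ is negligible, and $w^C=L^{o(1)}$. Negligibility is preserved by conditional expectations, by multiplication by $L^C$, and by sums of $L^C$ uniformly negligible terms. All bounds below are uniform in the indices that appear in them.

\section{The estimator}

Let $(X_i,Y_i)$, $i=1,\dots,n$, be a random sample from $(X,Y)$, where $X\in[0,1]^d$ has density $f_X$ and $Y$ takes values in a standard Borel space. Fix $x\in(0,1)^d$. Write $P_z(dy)=f_X(z)\Prob(Y\in dy\mid X=z)$, and let $\nu$ be the law of $Y$ given $X=x$. The basic target is $\nu g=\E[g(Y)\mid X=x]$ for a bounded function $g$.

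\begin{assump}
The density $f_X$ is bounded. There are $c>0$ and a probability measure $\nu_0$ such that $P_z\ge c\nu_0$ for all $z$. For some $b>0$, $\|P_z-P_x\|_{\mathrm{TV}}\le C\|z-x\|^b$ for all $z$.
\end{assump}

For example, this holds if $Y\in[0,1]$ and both $f_X$ and the conditional density $f(y|z)$ are positive and Lipschitz.

A tree draws $s$ observations without replacement. It labels $\lfloor s/2\rfloor$ of them at random as \emph{structure} points and the rest as \emph{estimation} points. It uses the structure points to grow a nested sequence of boxes around $x$, as described below. Its \emph{prediction cell} is the last of these boxes that contains an estimation point, and its prediction $T(g)$ is the average of $g(Y_i)$ over the estimation points in that cell.

The forest draws $N$ independent half-samples of size $\lfloor n/2\rfloor$. Within the $l$th half-sample it grows two independent trees $T_l,T_l'$, each on its own subsample of size $s$. The estimator is
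\[
\hat\mu(g)=\frac1{2N}\sum_{l=1}^N\{T_l(g)+T_l'(g)\}.
\]

For $Y\in[0,1]$, this gives the conditional density estimator of Zincenko (2023), which uses the exponential series of Barron and Sheu (1991). Let $\phi=(\phi_1,\dots,\phi_J)$ be the orthonormal Legendre polynomials of degrees $1,\dots,J$, and let $\tilde f(y;\theta)\propto\exp\{\theta^\tau\phi(y)\}$ be a density on $[0,1]$. Define $F_y(\mu)=\tilde f(y;\theta)$, where $\theta$ solves $\int\phi\,\tilde f(\cdot;\theta)=\mu$. Then $\hat f(y|x)=F_y(\hat\mu(\phi))$.

\subsection{Choosing the splits}

The first node is $[0,1]^d$. Each node $B$ independently draws a list of $K$ candidate splits. A candidate consists of a coordinate and a threshold. The law of $K$ and of the coordinates is invariant under relabeling of the coordinates, $K\ge1$ is bounded, and $\pi=\Prob(K=1)>0$. The relative positions of the thresholds in the corresponding sides of $B$ are independent and uniform on $[\ua,1-\ua]$. One example is to draw $\min\{\max\{\mathrm{Poisson},1\},d\}$ coordinates, as Athey et al.\ (2019) do, and one threshold for each. I call a step with $K=1$ \emph{blind}.

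A candidate divides $B$ into children $B^-,B^+$ containing $n^-,n^+$ structure points. It is admissible if $n^-,n^+\ge\uk$. Let $h(Y)\in\mathbb R^{d_h}$ be a vector of features, $\bar h_B$ its mean over the structure points in $B$, and $\Lambda(\cdot)$ a matrix-valued function. The criterion is
\begin{equation}\label{crit}
\Delta=\frac1{\sqrt{n^-n^+}}\Big\|\Lambda(\bar h_B)\sum_{X_i\in B^-}\{h(Y_i)-\bar h_B\}\Big\|,
\end{equation}
where the sum is over structure points. The tree takes the first admissible candidate that maximizes $\Delta$ and moves to the child containing $x$. If no candidate is admissible, it stops.

\begin{assump}
The function $h$ is fixed and bounded, and its covariance matrix under $\nu_0$ is nonsingular. On a neighborhood of the closed convex hull of $\{\E[h(Y)|X=z]:z\in[0,1]^d\}$, $\Lambda$ is Lipschitz and the eigenvalues of $\Lambda\Lambda^\tau$ are bounded away from zero.
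\end{assump}

The quantity $(n^-+n^+)\Delta^2$ is the criterion of Athey et al.\ (2019) with pseudo-outcomes $\Lambda(\bar h_B)\{h(Y_i)-\bar h_B\}$. CART has $h(y)=y$ and $\Lambda=1$. The two splitting schemes of Zincenko (2023) take for $h$ a fixed number of Legendre polynomials, with $\Lambda$ either the inverse covariance matrix of the fitted exponential family or the identity. A causal forest with binary treatment $W$ and outcome $U$ has $h=(W,U,WU)$, and $\Lambda$ is a row vector with last entry $1/\{\bar W(1-\bar W)\}$.

\begin{assump}
The dimension $d\ge2$, the integer $\uk\ge1$, the constant $\ua\in(0,1/10]$ and the law of the candidates are fixed. Moreover, $s\le n/2$, $\liminf s/n>0$, and $N\ge(\log n)^{3(d-1)}$.
\end{assump}

Besides the random thresholds, there are two smaller differences from \texttt{grf}. Balance is imposed on side lengths rather than on counts, and an empty leaf is replaced by its nearest nonempty ancestor.

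\section{Asymptotics}

Assumptions 1--3 are in force throughout. For the analysis, continue the sequence of boxes forever by taking the first candidate whenever none is admissible. I call this sequence the \emph{path}.

Let $\delta=-\log(1-\ua)$ and $v_t=(w/n)e^{\delta(t_*-t)}$, where the integer $t_*\asymp L$ is chosen so that $1\le v_0<e^\delta$. The \emph{level} of a box is the largest integer $t$ with $|B|\le v_t$. Every split raises the level by at least $1$ and at most $C$. I may therefore index the independent candidate lists by level, letting a node of level $t$ use the list $\mathcal D_t$. Let $B_t$ be the first node of the path with level at least $t$.

The \emph{shape} $Z(B)$ of a box is its vector of log side lengths minus their average. It lies in the hyperplane of vectors with zero sum, which I identify with $\mathbb R^D$. Put $Z_t=Z(B_t)$. Define the hyperbolic crosses
\[
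\cC(v)=\Big\{z\in[0,1]^d:\prod_j|z_j-x_j|\le v\Big\},\qquad \cC_t=\cC(v_t),\qquad \cC_*=\cC(w/n).
\]
A box $B$ containing $x$ lies in $\cC(|B|)$, so $B_t\subset\cC_t$.

Let $t_1=t_*-w$. Choose $t_0$ so that $t_1-t_0$ is a multiple of $w^7$ and $nv_{t_0}=n^{\gamma+o(1)}$, and put $\cR=\cC_{t_0}\cap\{\|z-x\|\le n^{-b_0}\}$. The small constants $\gamma,b_0>0$ are fixed in the proofs. In the \emph{reference model}, the data form a Poisson process with intensity $n\,dz\,P_z(dy)$, except that $P_z$ is replaced by $P_x$ on $\cR$. A tree labels the points independently, as structure points with probability $\rho=s/(2n)$ and as estimation points with probability $\rho$. Half-samples are selected by fair coins.

\begin{lemma}
The sample can be coupled with the reference data so that the following holds for each kind of pair $(T,T')$ of trees used in this paper. For bounded $g$ and $\psi=g-\nu g$, the values of $\E[T(\psi)\mid\data]$ in the two models differ by $\negl\|\psi\|_\infty$, and those of $\E[T(\psi)T'(\psi)\mid\data]$ differ by $\negl\|\psi\|_\infty^2$.
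\end{lemma}

The next three lemmas concern the reference model. Let $\cG_t$ be generated by the labeled points outside $\cC_t$ and the lists $\mathcal D_u$, $u<t$. Define the martingale $M_t=\E[Z_{t_1}\mid\cG_t]$.

\begin{lemma}
For $t_0\le t\le t_1$, $\|M_t-Z_t\|\le Cw+\negl$. There is a constant $\varsigma>0$ such that, for $\ell\ge w^3$ and $t_0\le t\le t_1-\ell$,
\[
\V(M_{t+\ell}-M_t\mid\cG_t)=\varsigma^2\ell\,\{\mathbf I_D+o(1)\}+\negl ,
\]
where the $o(1)$ term is bounded by a deterministic null sequence.
\end{lemma}

Partition $\mathbb R^D$ into unit cubes $a$, identified with their centers. Only $O(L^D)$ of them can contain $Z_{t_1}$. Let $q_a=\Prob(Z_{t_1}\in a\mid\data)$, which is the fraction of trees with shape in $a$ in the infinite forest. By the Cauchy--Schwarz inequality, $\|q\|^2\ge cL^{-D}$. The following lemma is the key step.

\begin{lemma}
For every $\varepsilon>0$, outside a negligible event,
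\[
\max_aq_a\le L^{-D/2+\varepsilon}\qquad\text{and}\qquad \max_aq_a\le L^{-D/4+\varepsilon}\|q\|.
\]
If $X$ is uniform and independent of $Y$, then also $\|q\|^2\ge L^{-D/2-\varepsilon}$ outside a negligible event.
\end{lemma}

Let $\cH$ be generated by the unlabeled data outside $\cC_*$.

\begin{lemma}
There are $\cH$-measurable probabilities $p_a$ with $\sum_a|p_a-q_a|=\negl$ such that, for bounded $g$ and $\psi=g-\nu g$,
\[
\E[T(g)\mid\data]-\nu g=\sum_aS_a+\negl\|\psi\|_\infty .
\]
Given $\cH$, the variables $S_a$ are centered, satisfy $|S_a|\le\|\psi\|_\infty p_a$, and have a dependency graph that joins $a$ and $a'$ only if $\|a-a'\|\le Cw$. Outside a negligible event, $\sigma^2(g):=\V(\sum_aS_a\mid\cH)$ satisfies
\begin{equation}\label{varb}
w^{-C}\,\V_\nu(g)\,\|p\|^2\le\sigma^2(g)\le w^C\|\psi\|_\infty^2\|p\|^2 .
\end{equation}
\end{lemma}

The main theorem allows $g$ to depend on $n$, which is needed for densities.

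\begin{theorem}
Let $g=g_n$ satisfy $\V_\nu(g)=1$ and $\|g-\nu g\|_\infty\le C(\log n)^{(d-1)/13}$. Then
\[
\frac{\hat\mu(g)-\nu g}{\sigma(g)}\convd\mathcal N(0,1).
\]
If $g$ is fixed, then for every $\varepsilon>0$,
\[
\E\{\hat\mu(g)-\nu g\}^2=O\big((\log n)^{-(d-1)/2+\varepsilon}\big),
\]
and $L^{-D-\varepsilon}\le\sigma^2(g)\le L^{-D/2+\varepsilon}$ with probability approaching one. If in addition $X$ is uniform and independent of $Y$, the lower bound improves to $L^{-D/2-\varepsilon}$.
\end{theorem}

The scale $\sigma(g)$ is random, and the next subsection estimates it. The lower bound shows that the logarithmic rate is a property of this tuning, however smooth the target is.

\subsection{Standard errors}

The little-bags estimator of Athey et al.\ (2019), with two trees in each bag, can be written as
\[
\hat\sigma^2_{\mathrm{lb}}(g)=\frac1N\sum_{l=1}^N\{T_l(g)-\hat\mu(g)\}\{T'_l(g)-\hat\mu(g)\}.
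\]

For the second estimator, grow $N$ further \emph{matched} pairs $(T_l^\bullet,T_l^\circ)$. Outside $\cC_*$, each tree of a pair labels each observation independently, as a structure point with probability $\rho$ and as an estimation point with probability $\rho$. Inside $\cC_*$, a fair coin gives each observation to exactly one of the two trees, which labels it with probabilities $2\rho$ and $2\rho$.\footnote{A tree has no estimation point with exponentially small probability. In that case let it return $g(Y_1)$.} Put
\[
\hat\sigma^2(g)=-\frac1N\sum_{l=1}^N\{T_l^\bullet(g)-\hat\mu(g)\}\{T^\circ_l(g)-\hat\mu(g)\}.
\]
The standard errors $\hat\sigma_{\mathrm{lb}}$ and $\hat\sigma$ are the square roots of the positive parts.

\begin{theorem}
For $g$ as in Theorem 1,
\[
\hat\sigma^2(g)/\sigma^2(g)\convp1\qquad\text{and}\qquad\hat\sigma^2_{\mathrm{lb}}(g)/\sigma^2(g)\ge1-o_p(1).
\]
Hence the coverage of $\hat\mu(g)\pm z_{1-\alpha/2}\hat\sigma(g)$ tends to $1-\alpha$, and that of $\hat\mu(g)\pm z_{1-\alpha/2}\hat\sigma_{\mathrm{lb}}(g)$ has lower limit at least $1-\alpha$. For fixed $g$ and every $\varepsilon>0$, $\hat\sigma^2_{\mathrm{lb}}(g)=O_p(L^{-D/2+\varepsilon})$.
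\end{theorem}

\begin{corol}
Let $g$ be a fixed bounded vector of functions. Let $F$ be twice continuously differentiable near $\nu g$, with $\V_\nu\{\nabla F(\nu g)^\tau g\}>0$. Put $\hat g=\nabla F(\hat\mu(g))^\tau g$. Then
\[
\{F(\hat\mu(g))-F(\nu g)\}/\hat\sigma(\hat g)\convd\mathcal N(0,1),
\]
and the intervals that use $\hat\sigma_{\mathrm{lb}}(\hat g)$ have at least nominal asymptotic coverage.
\end{corol}

With $g=(W,U,WU)$, this covers the conditional average treatment effect under unconfoundedness.

\begin{corol}
Suppose that $Y\in[0,1]$ and that $f(\cdot|x)$ is positive with $m\ge12$ continuous derivatives. Let $J\asymp(\log n)^\kappa$, where $\frac{d-1}{2(m-1)}<\kappa<\frac{d-1}{20}$. Then, for every $y\in[0,1]$, with $\hat g=\nabla F_y(\hat\mu(\phi))^\tau\phi$,
\[
\{\hat f(y|x)-f(y|x)\}/\hat\sigma(\hat g)\convd\mathcal N(0,1),
\]
and the intervals that use $\hat\sigma_{\mathrm{lb}}(\hat g)$ have at least nominal asymptotic coverage.
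\end{corol}

Here the splitting features $h$ stay fixed while $J$ grows. I have not tried to optimize $m$ or $\kappa$.

\section{Conclusion}

With at least two covariates, the honest greedy forests studied here support valid inference when the subsample is a fixed fraction of the data and the leaves are small. The price of this tuning is a logarithmic rate of convergence.

Three questions remain. The first is exhaustive threshold search. My proof uses the finiteness of the candidate lists twice, to separate the best split from the second best and to make the path regenerate. The second is the size of the little-bags excess, for which Theorem 2 gives only the sign. The third is the effect of first residualizing the outcome and the treatment with auxiliary forests, as is often done in causal applications.

\clearpage
\appendix
\renewcommand{\thesection}{S.\arabic{section}}
\renewcommand{\theequation}{S.\arabic{equation}}
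\setcounter{equation}{0}
\begin{center}{\LARGE\bf Supplementary Material}\end{center}

\section{Proofs}

I begin with three facts. For boxes $B,B'$ containing $x$ and $v\le|B|$,
\begin{align}
|B\cap\cC(v)|&\le Cv\{1+\log(|B|/v)\}^D,\label{cross}\\
|B\cap B'|&\le(|B||B'|)^{1/2}\exp\{-\|Z(B)-Z(B')\|/2\}.\label{overlap}
\end{align}
The first follows by integrating over each orthant. For the second, bound each side of $B\cap B'$ by the smaller of the two sides. Next, if $\xi'$ is an independent $r$-thinning of a Poisson process $\xi$, then for square-integrable $F$,
\begin{equation}\label{thin}
\V\,\E[F(\xi)\mid\xi']\le r\,\V F(\xi),\qquad \V\,\E[F(\xi')\mid\xi]\le r\,\V F(\xi').
\end{equation}
Indeed, the Fock space representation (Last and Penrose, 2017, Ch.\ 18) gives $\V F(\xi)=\sum_{k\ge1}\frac1{k!}\int(\E\nabla^kF)^2d\lambda^k$, where $\lambda$ is the intensity and $\nabla^k$ is the iterated add-one difference. Conditioning on $\xi'$ keeps the integrands and replaces $\lambda$ by $r\lambda$. The second inequality is the adjoint of the first.

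The next lemma applies to the original sample, to a Poisson sample, and to the reference model.

\begin{alemma}
The following statements hold outside a negligible event.
\begin{enumerate}
\item[(a)] Fix a bounded function $u$, a set $\mathcal S$, and a subsample of size, or Poisson mean, $n'\le2n$ that is chosen independently of the observations. For all boxes $B$, the sum of $u(Y_i)$ over the points of the subsample in $B\cap\mathcal S$ differs from its mean by at most $C\{(n'L|B\cap\mathcal S|)^{1/2}+L\}$.
\item[(b)] For every box $B\ni x$ with $|B|\ge w/n$, both children of every possible candidate contain at least $\uk$ structure points and one estimation point.
\item[(c)] For some constant $b_0>0$, $B_t$ has diameter at most $n^{-b_0}$ whenever $v_t\le n^{-1/2}$. Also, $\cC_{t_*+w}$ contains no observation.
\end{enumerate}
\end{alemma}

\begin{proof}
For (a), bracket $B$ between boxes with corners on a grid of mesh $1/n$, and use Bernstein's inequality with a union bound.

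For (b), each such child contains a dyadic box whose sides are comparable to those of $B$. In each coordinate, this dyadic box lies within a bounded multiple of its own side length from $x$. There are $O(L^d)$ such dyadic boxes. Each has expected counts at least $cw$, so it has too few points with probability at most $Ce^{-cw}$.

For (c), at least $cL$ steps precede $B_t$. Each step is blind in coordinate $j$ with probability $\pi/d$, independently of the others, and then shrinks side $j$ by a factor at most $1-\ua$. Chernoff's bound gives the first claim. By (\ref{cross}), the expected number of observations in $\cC_{t_*+w}$ is at most $L^Ce^{-\delta w}$.
\end{proof}

By (b), outside a negligible event the tree follows the path at least to $B_{t_*}$, and its prediction cell lies in $B_{t_*}$. I take $\gamma=\min\{1/4,bb_0/2\}$, so that $B_{t_0}\subset\cR$ outside a negligible event.

The criterion (\ref{crit}) is a function, homogeneous of degree zero, of the sums of $(1,h(Y_i))$ over the two children. By (a) and Assumption 2, it has the following \emph{Lipschitz property} at nodes with $n|B|\ge L^2$. If these sums are changed by at most $\eta n|B|$, for small $\eta$, then $\Delta$ changes by at most $C\eta$.

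\begin{alemma}
Consider a Poisson sample or the reference model, and fix $c_1>0$. Outside a negligible event, at every node $B$ of the path with $n|B|\ge e^{c_1w}$, the criteria of any two candidates differ by at least $e^{-c_1w}(n|B|)^{-1/2}$.
\end{alemma}

\begin{proof}
There are $O(L)$ such nodes, so it suffices to consider one step and two candidates, with criteria $\Delta$ and $\Delta'$. Put $\eta=e^{-c_1w/2}$. At most $CL$ other thresholds have been drawn up to and including this step. With probability $1-O(L\eta)$, the threshold of the first candidate is at relative distance at least $\eta$ from all of those in its coordinate.

In every other coordinate, select a largest gap between thresholds within the side of $B$. This gives a box $Q\subset B$ with $|Q|\ge\eta L^{-C}|B|$ that is halved by the first candidate and crossed by no other candidate drawn so far.

By Assumption 1, the structure sample is the sum of a \emph{regular} Poisson process with intensity $c\rho n\,dz\,\nu_0(dy)$ and an independent remainder. Condition on the candidates, the earlier decisions, the responses of the regular points in $Q$, and all the other structure points. Moving points within $Q$ changes no earlier decision, and for fixed candidates there are finitely many sequences of decisions. Hence the regular points in $Q$ are conditionally independent and uniform. The quantities $\Delta'$ and $\bar h_B$ are now fixed.

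The support of $h$ under $\nu_0$ contains $d_h+1$ affinely independent points. Small balls around them define response types $0,\dots,d_h$, each of positive probability. By Lemma S.1(a), I can form $m\asymp n|Q|$ disjoint pairs of regular points in $Q$ of types $(0,l)$, for each $l=1,\dots,d_h$. Reveal which pairs are separated by the threshold, and reveal the side of every point that is not in a separated pair. With probability $1-Ce^{-cm}$, at least $m/4$ pairs of each kind are separated.

The counts $n^\pm$ are now fixed as well. The vector inside the norm in (\ref{crit}) is a constant plus a sum of $O(m)$ independent, bounded, centered vectors, one for each separated pair. By the choice of types and Assumption 2, its covariance matrix has eigenvalues between $cm$ and $Cm$. The event to be bounded puts this vector in a spherical shell of width at most $Ce^{-c_1w}(n|B|)^{1/2}$.

A shell is a difference of two convex sets. Bentkus (2005) bounds the error of the Gaussian approximation on convex sets by a constant times the sum of the standardized third absolute moments, which is $O(m^{-1/2})$ here. The Gaussian probability of the shell is at most $Cm^{-1/2}$ times its width. The conditional probability is therefore at most
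\[
C\{e^{-c_1w}(n|B|)^{1/2}+1\}m^{-1/2}\le L^Ce^{-c_1w/4}.\qedhere
\]
\end{proof}

\paragraph{Proof of Lemma 1.} Take the original sample and a Poisson sample to be initial segments of one i.i.d.\ sequence. Generate independent labels by thresholding uniform variables, and fixed-size labels and half-samples by ranking the same variables. For a matched pair, use the same labels in both samples. For any one tree, the two labeled samples then differ in at most $\sqrt nL$ indices outside a negligible event, and these indices are independent of the observations. Use the same candidate lists in both.

Apply Lemma S.1(a) to the common structure points and to the two sets of remaining ones. At a node with $|B|\ge n^{-3/4}$, the two sets of child sums agree, up to a common factor, within
\[
C\big\{n^{-1/2}L(nL|B|)^{1/2}+n^{1/4}L|B|^{1/2}+L\big\}\le n^{-c}(n|B|)^{1/2}.
\]
By homogeneity, the Lipschitz property and Lemma S.2, the two paths agree until they reach a node of volume less than $n^{-3/4}$. That node lies in $\cC(n^{-3/4})$. By (\ref{cross}), this cross contains an observation on which the samples differ with probability at most $n^{-1/4}L^C$. So the two predictions coincide outside a negligible event. Take conditional expectations given both samples.

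Finally, the intensities of the Poisson sample and of the reference model differ in total variation by at most $Cn|\cC_{t_0}|n^{-bb_0}\le n^{-c}$. The two processes can thus be coupled to be equal outside a negligible event. \qed

\paragraph{Proof of Lemma 2.} \emph{Step 1: stability.} Let $w\le t\le t_*$. Replace the structure points in $\cC_t$ by an independent copy. A node of level less than $t-w$ has $|B|\ge e^{\delta w}v_t$. By Lemma S.1(a) and (\ref{cross}), its child sums change by at most
\[
L^C(nv_t)^{1/2}\le L^Ce^{-\delta w/2}(n|B|)^{1/2}.
\]
The Lipschitz property and Lemma S.2, with $c_1=\delta/4$, show that $B_{t-w}$ is unchanged outside a negligible event.

Given $\cG_t$, the box $B_{t-w}$ has finitely many possible values. Let $\tilde B_t$ be the most likely one. The conditional probability that $B_{t-w}\ne\tilde B_t$ is at most the probability that two conditionally independent copies differ. Hence
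\begin{equation}\label{stab}
\tilde B_t\text{ is $\cG_t$-measurable, and $\{\tilde B_t\ne B_{t-w}\}$ is negligible.}
\end{equation}
The box $\tilde B_t$ depends only on the candidate lists and the structure points outside $\cC_t$.

\medskip\noindent\emph{Step 2: regeneration.} Fix $t\in[t_0,t_1]$. The lists used from $B_t$ onward are i.i.d.\ and independent of $\cG_t$ and of the data. For a node of the path, let $s_j$ be its $j$th side length. Let $e_j$ be the distance from $x_j$ to the nearest among $0$, $1$, and all thresholds in coordinate $j$ that were candidates at its strict ancestors. Put $V=\sum_j(s_j/e_j)^{1/2}$.

A new threshold has density at most $C/s_j$. With probability $\pi/d$, the step is blind and shrinks $s_j$ by a factor at most $1-\ua$. Therefore, conditionally on the data and the past,
\begin{equation}\label{drift}
\E[V_{\mathrm{next}}]\le(1-c)V+C.
\end{equation}
In particular, summing over the $O(L)$ possible steps gives $\E V(B_t)\le CL$. Iterating (\ref{drift}), there is a constant $V_0$ such that, when $V>V_0$, any fixed positive number of steps multiplies the expectation of $V$ by at most $1-c/2$.

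Call a node \emph{clean} if no candidate of an ancestor crosses its interior. Choose $r_0$ with $(3/4)^{r_0}<V_0^{-2}$, and divide the path after $B_t$ into rounds of $d(r_0+2)$ steps. In a round that starts with $V\le V_0$, order the coordinates at random and look for the following two stages.

In the first stage there are $r_0$ blind steps in each coordinate. Each has relative threshold in $[2/3,3/4]$ if $x$ is in the lower half of the side, and in $[1/4,1/3]$ otherwise. Such a cut shrinks the side by a factor at most $3/4$. It also changes the relative distance $u$ from $x$ to the nearer face into at least $\min\{4u/3,1/4\}$. Initially $u\ge e_j/s_j\ge V_0^{-2}$. So this stage, which has probability bounded below, ends at a clean node $A^\circ$ in which $x$ has relative position in $[1/4,3/4]^d$.

In the second stage there are two blind cuts in each coordinate, first above and then below $x$. Since $\ua\le1/10$, the distances from $x$ to the two new faces, in units of the side of $A^\circ$, have density at least one on $[1/20,1/8]^2$. The law of these $2d$ steps therefore contains, with a fixed positive weight, the following component:
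\begin{itemize}
\item all the steps are blind;
\item the sides of $A^\circ$ are multiplied by independent uniform variables on $[1/6,1/5]$;
\item independently of these, the new relative position of $x$ is uniform on $[2/5,3/5]^d$.
\end{itemize}
Toss an auxiliary coin at $A^\circ$ to decide whether the steps are drawn from this component. If they are, the round \emph{succeeds}. This construction does not alter the joint law of the path, the data and $\cG_t$.

A round that starts with $V\le V_0$ succeeds with probability at least $c$. So, for a large constant $K_0$, every round contracts the expectation of $(V+K_0)1\{\text{no success yet}\}$ by a fixed factor less than one. For $V>V_0$ this follows from the drift, and for $V\le V_0$ from the chance of success. The number of steps to a success thus exceeds $i$ with conditional probability at most $CVe^{-ci}$. After a success, $V\le C$.

Let $A_1\supset A_2\supset\cdots$ be the final nodes of the successful rounds, and $A_r^\circ$ the corresponding clean nodes. Let $\cA_r$ be generated by:
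\begin{itemize}
\item $\cG_t$, and all candidates, decisions and auxiliary variables up to the coin at $A_r^\circ$;
\item the structure points outside $A_r^\circ$;
\item the side lengths of $A_r$, and the unordered structure responses in $A_r^\circ$ and in $A_r$.
\end{itemize}
These $\sigma$-fields increase with $r$. Work on the $\cA_1$-measurable event $\{B_t\subset\cR\}$, whose complement is negligible.

Since $A_r^\circ$ is clean, moving points within it changes no earlier decision. For fixed candidates there are countably many sequences of decisions, and on $\cR$ the intensity is a constant multiple of $dz\,\nu(dy)$. Hence, given the history at $A^\circ_r$ and the responses in $A_r^\circ$, the points in $A_r^\circ$ are independent and uniform. Those that fall in $A_r$ form a thinning with probability $|A_r|/|A_r^\circ|$, wherever $A_r$ lies.

Rescale $A_r$ to the unit cube. It follows that, given $\cA_r$, the point $x$ is uniform on $[2/5,3/5]^d$, and the structure points are independent and uniform, independently of $x$.

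\medskip\noindent\emph{Step 3: the cycles.} Put $\xi_r=Z(A_{r+1})-Z(A_r)$ and $\eta_r=\delta^{-1}\log(|A_r|/|A_{r+1}|)$. These variables are $\cA_{r+1}$-measurable and have uniformly exponential conditional tails. The algorithm and the construction in Step 2 commute with rescaling and with permutations of the coordinates. So the conditional law of $\xi_r$ is permutation invariant. As $\xi_r$ has zero sum, $\E[\xi_r\mid\cA_r]=0$, and $\E[\xi_r\xi_r^\tau\mid\cA_r]$ is a multiple of $\mathbf I_D$.

Suppose that $A_r$ has level less than $t_1$. By Lemma S.1(a), outside a negligible event it contains $m\ge e^{cw}$ structure points, and the empirical mean and covariance of $h$ over them are within $o(1)$ of those under $\nu$. This condition is $\cA_r$-measurable.

Consider any sequence of such response sets. Fix the position of $x$ and the randomness of a bounded number of further steps. Only finitely many nodes and candidates can then occur. By the multivariate Lindeberg theorem, their criteria, multiplied by $\sqrt m$, converge jointly to the variables
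\[
\frac{(|B^-||B^+|)^{1/2}}{|B|}\Big\|\Lambda(\nu h)\Big\{\frac{\mathbb W(B^-)}{|B^-|}-\frac{\mathbb W(B^+)}{|B^+|}\Big\}\Big\|.
\]
Here the boxes are rescaled, and $\mathbb W$ is Gaussian white noise with covariance $\V_\nu(h)$, which is nonsingular. Two distinct candidates at a node give linearly independent contrasts, so ties have probability zero in the limit. Hence the decisions converge in law.

By the exponential tails, $(\xi_r,\eta_r)$ and its moments converge too, to limits that do not depend on the sequence. Thus, uniformly,
\begin{equation}\label{cyc}
\E[\xi_r\xi_r^\tau\mid\cA_r]=\{s_0^2+o(1)\}\mathbf I_D,\qquad\E[\eta_r\mid\cA_r]=e_0+o(1),
\end{equation}
for constants $s_0$ and $e_0\ge1$. We have $s_0>0$ because $d\ge2$ and the last stage of a successful round adds an independent nondegenerate term to $\xi_r$. Put $\varsigma^2=s_0^2/e_0$.

\medskip\noindent\emph{Step 4: conclusion.} For $t\le u\le t_1$, let $\bar r$ be the first $r$ for which $A_r$ has level at least $u$. This is a stopping time bounded by $CL$. Outside a negligible event, the initial segment and the first $CL$ cycles each last at most $w$ steps. The exponential tails make the contribution of the exceptional event negligible in mean square. Therefore
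\[
Z_u-Z_t=\sum_{r<\bar r}\xi_r+O(w)+\negl,\qquad u-t=\sum_{r<\bar r}\eta_r+O(w)+\negl .
\]
Optional stopping and (\ref{cyc}) give $\E[Z_u-Z_t\mid\cG_t]=O(w)+\negl$ and
\[
\E[(Z_u-Z_t)(Z_u-Z_t)^\tau\mid\cG_t]=\{\varsigma^2+o(1)\}(u-t)\mathbf I_D+O(w\sqrt{u-t}+w^2)+\negl .
\]
Take $u=t_1$ in the first relation and use (\ref{stab}), with $\|Z_t-Z_{t-w}\|\le Cw$. This yields $M_t=Z(\tilde B_t)+O(w)+\negl=Z_t+O(w)+\negl$. The second relation, with $u=t+\ell$, now proves the variance formula, since $w\sqrt\ell=o(\ell)$. \qed

\paragraph{Proof of Lemma 3.} Fix an integer $k\ge2$ and grow $k$ trees on the same data, with independent labels and lists. Superscripts index the trees. Enlarge $\cG_t$ to include the labels outside $\cC_t$ and the lists of level less than $t$ for all the trees. The added information is conditionally independent of the structure sample and lists of any one tree. So $M^i_t$ is unchanged and Lemma 2 still applies.

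\medskip\noindent\emph{Step 1: two trees over a short block.} Let $\ell=w^3$, and let $\Delta M^i=M^i_{t+\ell}-M^i_t$. Given $\cG_t$, this increment is a function of the lists of tree $i$ and of its structure points in $\cC_t$. The structure points shared by trees 1 and 2 are a $\rho$-thinning of those of either tree. Given the shared points, the two increments are independent.

By (\ref{thin}), the conditional correlation between any coordinates of $\Delta M^1$ and $\Delta M^2$ is at most $\rho\le1/2$ in absolute value. So the first coordinate $U$ of $M^1-M^2$ is a martingale whose increments over such blocks have conditional variance at least $cw^3-\negl$. Their absolute values are at most $r+\negl$, where $r=C_0w^3$ and $C_0$ is a large constant.

I claim that
\begin{equation}\label{far}
\Cov(\Delta M^1,\Delta M^2\mid\cG_t)\,1\{\|M^1_t-M^2_t\|>r\}=\negl .
\end{equation}
To see this, restart path $i$ at $\tilde B^i_t$, and let $\tilde Z^i$ be its shape when it first reaches level $t_1$ or more. By (\ref{stab}), $\tilde M^i=\E[\tilde Z^i\mid\cG_{t+\ell}]$ differs from $M^i_{t+\ell}$ by a term that is negligible in mean square. Given $\cG_t$, the variable $\tilde M^i$ depends only on the lists of tree $i$ and on the labeled points in $\tilde B^i_t\cap(\cC_t\setminus\cC_{t+\ell})$.

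If $\|M^1_t-M^2_t\|>r$, then outside a negligible event the shapes of $\tilde B_t^1$ and $\tilde B_t^2$ are at distance at least $2\delta(\ell+w)$. By (\ref{overlap}), their intersection then lies in $\cC_{t+\ell}$. So $\tilde M^1$ and $\tilde M^2$ depend on disjoint regions and are conditionally independent. This proves (\ref{far}).

\medskip\noindent\emph{Step 2: two trees over a long block.} Consider a block of length $w^7$ starting at $t$, made of $w^4$ short blocks. Let $N_0$ count the short blocks that start with $|U|\le r$. Let $\chi$ be the even convex function with $\chi''=1$ on $[-2r,2r]$ and $\chi''=0$ elsewhere, so that $|\chi'|\le2r$. Each of the $N_0$ blocks raises the conditional expectation of $\chi(U)$ by at least $cw^3-\negl$, and the other blocks do not lower it. Hence
\[
cw^3\,\E[N_0\mid\cG_t]\le2r\,\E[|U_{t+w^7}-U_t|\mid\cG_t]+\negl\le Cw^3w^{7/2}+\negl .
\]
By (\ref{far}) and the orthogonality of martingale increments, the conditional cross-covariance over the long block is at most $Cw^3w^{7/2}+\negl=o(w^7)+\negl$. The same holds for every pair of trees.

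\medskip\noindent\emph{Step 3: all the trees end in the same cube.} Fix a cube $a$. For $u=0,\dots,\bar u=(t_1-t_0)/w^7$, define the martingale
\[
G_u=\varsigma^{-1}w^{-7/2}\big(M^i_{t_0+uw^7}-a\big)_{i\le k}\in\mathbb R^{kD}.
\]
Fix a small $\varepsilon>0$. By Lemma 2 and Step 2, outside negligible events its increments have norm at most $w^4$, and their conditional covariance matrices $\Sigma_u$ have eigenvalues in $[1-\varepsilon,1+\varepsilon]$. Put
\[
\tau_u=\bar u-u+L^\varepsilon,\quad\lambda=1+\varepsilon,\quad\zeta=\frac{kD(1-\varepsilon)}{2\lambda},\quad
\Phi_u(z)=\Big(\frac{L^\varepsilon}{\tau_u}\Big)^\zeta\exp\Big(-\frac{\|z\|^2}{2\lambda\tau_u}\Big)\le1 .
\]
If $\|G_u\|^2>w\tau_u$, then $\Phi_{u+1}(G_{u+1})\le e^{-cw}$ outside a negligible event. Otherwise, write $z=G_u$ and $\tau=\tau_u$. A Taylor expansion shows that the conditional expectation of $\Phi_{u+1}(G_{u+1})$ is
\[
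\Phi_u(z)\Big\{1+\frac\zeta\tau-\frac{\mathrm{tr}\,\Sigma_u}{2\lambda\tau}-\frac{\|z\|^2}{2\lambda\tau^2}+\frac{z^\tau\Sigma_uz}{2\lambda^2\tau^2}+O(w^C\tau^{-3/2})\Big\}+\negl .
\]
The four terms that follow the $1$ have a nonpositive sum, by the choice of $\lambda$ and $\zeta$. Moreover, $\sum_uw^C\tau_u^{-3/2}\to0$. Iterating,
\[
\E[\Phi_{\bar u}(G_{\bar u})\mid\cG_{t_0}]\le2(L^\varepsilon/\bar u)^\zeta+\negl .
\]
If $Z^i_{t_1}\in a$ for all $i$, then $\Phi_{\bar u}(G_{\bar u})\ge1/2$ outside a negligible event. Also, $\bar u\ge cL/w^7$. After renaming $\varepsilon$, we have for every $\varepsilon>0$ that
\begin{equation}\label{ball}
\Prob(Z^i_{t_1}\in a\text{ for all }i\le k\mid\cG_{t_0})\le L^{-k(D/2-\varepsilon)}+\negl .
\end{equation}

\medskip\noindent\emph{Step 4: delocalization.} Let $R=L^{1/2+\varepsilon}$. The one-step increments of $M$ have norm at most $Cw+\negl$, and always at most $CL$. Burkholder's inequality, applied with arbitrarily high moments, shows that
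\begin{equation}\label{spread}
\{\|Z_{t_1}-M_{t_0}\|>R/2\}\ \text{is negligible}.
\end{equation}
Define
\[
\bar q_a=\Prob(\|M_{t_0}-a\|\le R\mid\data),\qquad q'_a=\Prob(Z_{t_1}\in a,\ \|M_{t_0}-a\|\le R\mid\data).
\]
By (\ref{spread}) and the Cauchy--Schwarz inequality,
\[
q_a=q_a'+\negl,\qquad\bar q_a\le\sum_{\|a'-a\|\le2R}q_{a'}+\negl\le CR^{D/2}\|q\|+\negl .
\]

Let $\cH_0$ be generated by the unlabeled data outside $\cC_{t_0}$. The variable $\bar q_a$ is $\cH_0$-measurable. Given $\cH_0$, the $\cG_{t_0}$-measurable events $\{\|M^i_{t_0}-a\|\le R\}$ are independent, each with probability $\bar q_a$. Since the trees are independent given the data, (\ref{ball}) yields
\[
\E[(q_a')^k\mid\cH_0]\le L^{-k(D/2-\varepsilon)}\bar q_a^{\,k}+\negl .
\]
By Markov's inequality, the event $\{q_a'>L^{-D/2+2\varepsilon}(\bar q_a+L^{-D})\}$ has probability $O(L^{-k\varepsilon})$. As $k$ is arbitrary, this event is negligible, and so is its union over $a$.

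The first bound of the lemma follows from $\bar q_a\le1$. The second follows from $\bar q_a\le CR^{D/2}\|q\|+\negl$ and $\|q\|\ge cL^{-D/2}$, since $\varepsilon$ is arbitrary.

If $X$ is uniform and independent of $Y$, the intensity is homogeneous on the whole cube. Lemma 2 and (\ref{spread}) then hold with $\cR=[0,1]^d$ and $t_0\in[w,w+w^7]$. So $q$ puts mass $1-\negl$ within distance $R$ of the origin, and $\|q\|^2\ge cR^{-D}$ outside a negligible event. \qed

\paragraph{Proof of Lemma 4.} Let $\tilde B=\tilde B_{t_*}$, which by (\ref{stab}) equals $B_{t_1}$ outside a negligible event. Put $p_a=\Prob(Z(\tilde B)\in a\mid\data)$. Then $p_a$ is $\cH$-measurable, and $\sum_a|p_a-q_a|=\negl$.

Regrow the tree from $\tilde B$, ignoring all observations in $\cC_{t_*+w}$. Let $E$ be the event that this produces a prediction cell contained in $\cC_*\cap\cR$. Let $\tilde T$ be the resulting prediction of $\psi$ on $E$, and zero otherwise. By Lemma S.1(b,c), outside a negligible event $E$ occurs and $\tilde T=T(\psi)$. Define
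\[
S_a=\E[\tilde T\,1\{Z(\tilde B)\in a\}\mid\data].
\]
The stated expansion and the bound $|S_a|\le\|\psi\|_\infty p_a$ follow. The estimation responses in $\cC_*\cap\cR$ have law $\nu$ and play no role in choosing the cell. So $\E[S_a\mid\cH]=0$.

All boxes that contain $x$, have level in $[t_1,t_1+C]$, and have shape in $a$ lie in a single box $Q_a\ni x$ with $|Q_a|\le Cv_{t_1}$ and $\|Z(Q_a)-a\|\le C$. Given $\cH$, the variable $S_a$ depends only on the points in $Q_a\cap(\cC_*\setminus\cC_{t_*+w})$. By (\ref{overlap}), these regions are disjoint for $\|a-a'\|>Cw$. This gives the dependency graph, whose degrees are at most $Cw^D$, and the upper bound in (\ref{varb}).

For the lower bound, write $S_a=\sum_i\omega_{i,a}\psi(Y_i)$. The weight $\omega_{i,a}\ge0$ vanishes unless $X_i\in Q_a\cap\cC_*\cap\cR$, and by honesty it does not depend on $Y_i$. Let $\mathcal K$ be generated by $\cH$ and the positions of all the points. Put $\bar\omega_{i,a}=\E[\omega_{i,a}\mid\mathcal K]$ and $\bar\omega_i=\sum_a\bar\omega_{i,a}$.

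For $i\ne j$, we have $\E[\omega_{i,a}\psi(Y_i)\psi(Y_j)\mid\mathcal K]=0$. So, given $\mathcal K$, the covariance of $\sum_aS_a$ with $\sum_i\bar\omega_i\psi(Y_i)$ equals the variance of the latter. Therefore
\[
\V\Big(\sum_aS_a\,\Big|\,\mathcal K\Big)\ge\V_\nu(g)\sum_i\bar\omega_i^2\ge\V_\nu(g)\sum_{i,a}\bar\omega_{i,a}^2 .
\]
Next, $\E[\sum_i\bar\omega_{i,a}\mid\cH]=\Prob(E,\ Z(\tilde B)\in a\mid\cH)=p_a-\negl$. By (\ref{cross}), the expected number of points in $Q_a\cap\cC_*$ is at most $Cw^d$. The Cauchy--Schwarz inequality gives
\[
\E\Big[\sum_i\bar\omega_{i,a}^2\,\Big|\,\cH\Big]\ge cw^{-d}p_a^2-\negl .
\]
Sum over $a$ and use $\|p\|^2\ge cL^{-D}$ to absorb the negligible term. \qed

\paragraph{Proof of Theorem 1.} Write $H_n=\|\psi\|_\infty\ge1$. Lemma 3 also holds for $p$, so outside a negligible event
\begin{equation}\label{pb}
cL^{-D}\le\|p\|^2\le L^{-D/2+\varepsilon},\qquad\max_ap_a\le L^{-D/4+\varepsilon}\|p\|.
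\end{equation}
By Lemmas 1 and 4,
\[
\hat\mu(g)-\nu g=\sum_aS_a+O_p(H_nN^{-1/2})+\negl H_n .
\]
The last two terms are $o_p(\sigma(g))$, by (\ref{varb}), (\ref{pb}) and Assumption 3.

I use the following bound (Ross, 2011, Theorem 3.6). Suppose that centered variables $S_a$ have a dependency graph with neighborhoods of size at most $k$, and that their sum has variance $\sigma^2$. Then the Wasserstein distance between the standardized sum and $\mathcal N(0,1)$ is at most
\[
Ck^2\sigma^{-3}\sum_a\E|S_a|^3+Ck^{3/2}\sigma^{-2}\Big(\sum_a\E S_a^4\Big)^{1/2}.
\]
Conditionally on $\cH$, and outside a negligible event, this is at most
\[
w^CH_n^3\max_ap_a/\|p\|\le w^CL^{3D/13-D/4+\varepsilon},
\]
which tends to zero for small $\varepsilon$. This proves normality.

The bounds on $\sigma^2(g)$ follow from (\ref{varb}), (\ref{pb}) and the last part of Lemma 3. They also give, for every bounded $g$ and $\varepsilon>0$,
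\begin{equation}\label{mse}
\E\{\E[T(g)\mid\data]-\nu g\}^2\le C\|\psi\|_\infty^2L^{-D/2+\varepsilon}.
\end{equation}
The Monte Carlo error adds $O(1/N)$ to the mean squared error. The proof of (\ref{mse}) involves single trees and uses only $c\le\rho\le1/2$, so (\ref{mse}) holds whenever $cn\le s\le n$. \qed

\paragraph{Proof of Theorem 2.} Up to $O_p(H_n^2N^{-1/2})=o_p(\sigma^2(g))$, each estimator equals the conditional covariance, given the data, of its pair of trees, with a minus sign for the matched pair. By Lemma 1, I may compute these covariances in the reference model.

Mark the points in $\cC_*$ with fair coins. Define $S_a^\bullet$ in the same way as $S_a$, but conditioning also on the coins, for a tree that uses only heads in $\cC_*$ and labels them with the doubled probabilities. Define $S_a^\circ$ likewise with tails. Write $S,S^\bullet,S^\circ$ for the sums over $a$. Then $S=\E[S^\bullet\mid\data]=\E[S^\circ\mid\data]$. Given $\cH$, the variables $S^\bullet$ and $S^\circ$ are centered and independent. Put
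\[
\Gamma^-=-\Cov(S^\bullet,S^\circ\mid\data),\qquad\Gamma^+=\V(S^\bullet\mid\data).
\]

For a matched pair, minus the conditional covariance is $\Gamma^-+\negl$. For a little-bags pair, the conditional covariance is
\[
\Gamma_{\mathrm{lb}}=\V\big(\E[T\mid\data,\text{half-sample}]\,\big|\,\data\big).
\]
Averaging over the part of the half-sample outside $\cC_*$ can only reduce this variance. So $\Gamma_{\mathrm{lb}}\ge\Gamma^+-\negl$.

By independence and by (\ref{thin}) with $r=1/2$,
\begin{align*}
\E[\Gamma^-\mid\cH]&=\E[S^2-S^\bullet S^\circ\mid\cH]=\sigma^2(g),\\
\E[\Gamma^+\mid\cH]&=\V(S^\bullet\mid\cH)-\sigma^2(g)\ge\sigma^2(g).
\end{align*}
Expand $\Gamma^\pm$ as a sum over pairs $(a,a')$. A pair that is not joined in the dependency graph involves disjoint sets of coins and contributes zero. Any other pair contributes at most $H_n^2p_ap_{a'}$ in absolute value, and its contribution depends only on the points in $(Q_a\cup Q_{a'})\cap(\cC_*\setminus\cC_{t_*+w})$. Hence
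\begin{equation}\label{gam}
|\Gamma^\pm|\le w^CH_n^2\|p\|^2,\qquad\V(\Gamma^\pm\mid\cH)\le w^CH_n^4\sum_ap_a^4 .
\end{equation}
By (\ref{varb}) and (\ref{pb}), the last bound is $o_p(\sigma^4(g))$. Chebyshev's inequality proves both ratio statements, and Theorem 1 then gives the coverage statements.

Finally, $\E\Gamma_{\mathrm{lb}}$ is at most the mean squared error of an infinite forest grown on one half-sample. By (\ref{mse}),
\begin{equation}\label{lb}
\E\Gamma_{\mathrm{lb}}\le C\|\psi\|_\infty^2L^{-D/2+\varepsilon},
\end{equation}
which proves the last claim. \qed

\paragraph{Proof of Corollaries 1 and 2.} I prove Corollary 2. Corollary 1 follows from the last three paragraphs below, with $J$ fixed and no approximation error.

Recall that $\sup_y\|\phi(y)\|\le J+1$. By Jackson's theorem applied to $\log f(\cdot|x)$, there is a $\theta^*$ with $\|\tilde f(\cdot;\theta^*)-f(\cdot|x)\|_\infty\le CJ^{-m}$. Let $\mu^*=\int\phi\,\tilde f(\cdot;\theta^*)$ and $\mu=\nu\phi$. Bessel's inequality gives $\|\mu^*-\mu\|\le CJ^{-m}$.

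For $\|\theta-\theta^*\|\le1/(J+1)$, the density $\tilde f(\cdot;\theta)$ is bounded above and below by positive constants. By orthonormality, so are the eigenvalues of the covariance matrix $\mathcal V(\theta)$ of $\phi$ under this density. The derivative of $\mathcal V$ is a third central moment and has norm $O(J)$. By strong convexity of the log normalizing constant, $F_y$ is defined on a ball of radius $c/J$ about $\mu^*$. On this ball,
\[
\nabla F_y(\mu')=F_y(\mu')\mathcal V^{-1}\{\phi(y)-\mu'\},\qquad\|\nabla F_y\|\le CJ,\qquad\|\nabla^2F_y\|\le CJ^2 .
\]
Therefore $|F_y(\mu)-f(y|x)|\le CJ^{1-m}$.

Let $v=\nabla F_y(\mu)$. We have $\|\phi(y)\|\to\infty$, because point evaluation on polynomials is unbounded in the $L^2$ norm, whereas $\|\mu\|\le C$. So $\|v\|\ge c$ for large $n$. The function $g=v^\tau\phi$ has $\V_\nu(g)\ge c\|v\|^2$ and $\|g-\nu g\|_\infty\le CJ\|v\|$. Since $\kappa<D/13$, Theorems 1 and 2 apply to $g$ after normalization. Moreover, $\sigma(g)\ge w^{-C}\|v\|\|p\|$ outside a negligible event.

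Apply Lemma 4 to each coordinate, using $\|\phi_l\|_\infty^2\le2J+1$. This gives $\|\hat\mu(\phi)-\mu\|=O_p(w^CJ\|p\|)=o_p(1/J)$. Hence
\[
\hat f(y|x)-f(y|x)=\hat\mu(g)-\nu g+O_p(w^CJ^4\|p\|^2)+O(J^{1-m}).
\]
By (\ref{pb}), both remainders are $o_p(\sigma(g))$, because $4\kappa<D/4$ and $\kappa(m-1)>D/2$. Also, $\hat v=\nabla F_y(\hat\mu(\phi))$ satisfies $\|\hat v-v\|=O_p(w^CJ^3\|p\|)$.

Both variance estimators, evaluated at $u^\tau\phi$, are quadratic forms in $u$. Their $J\times J$ matrices have Monte Carlo and coupling errors of norm $O_p(J^2N^{-1/2})$, whose effect is $o_p(\sigma^2(g))$. By the first bound in (\ref{gam}) and polarization, the matrix of $\hat\sigma^2$ has norm $O_p(w^CJ^2\|p\|^2)$. Replacing $v$ by $\hat v$ thus changes $\hat\sigma^2$ by $O_p(w^CJ^5\|p\|^3\|v\|)$. This is $o_p(\sigma^2(g))$ because $5\kappa<D/4$.

The matrix of $\Gamma_{\mathrm{lb}}$ is positive semidefinite, and by (\ref{lb}) its trace is $O_p(J^2L^{-D/2+\varepsilon})$. So the same replacement changes $\Gamma_{\mathrm{lb}}^{1/2}$ by $O_p(w^CJ^4L^{-D/4+\varepsilon}\|p\|)=o_p(\sigma(g))$. Slutsky's lemma completes the proof. \qed

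\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Armstrong, S.\ N.\ and O.\ Zeitouni (2016). Local asymptotics for controlled martingales. \emph{Annals of Applied Probability} 26, 1467--1494.

Arnould, L., C.\ Boyer, and E.\ Scornet (2023). Is interpolation benign for random forest regression? \emph{Proceedings of AISTATS}.

Athey, S., J.\ Tibshirani, and S.\ Wager (2019). Generalized random forests. \emph{Annals of Statistics} 47, 1148--1178.

Barron, A.\ R.\ and C.-H.\ Sheu (1991). Approximation of density functions by sequences of exponential families. \emph{Annals of Statistics} 19, 1347--1369.

Bentkus, V.\ (2005). A Lyapunov-type bound in $\mathbb R^d$. \emph{Theory of Probability and Its Applications} 49, 311--323.

Chetverikov, D., A.\ Shaikh, and D.\ Wilhelm (2026). Inconsistency of deep random forests. arXiv:2612.06569.

Efron, B.\ and C.\ Stein (1981). The jackknife estimate of variance. \emph{Annals of Statistics} 9, 586--596.

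Geurts, P., D.\ Ernst, and L.\ Wehenkel (2006). Extremely randomized trees. \emph{Machine Learning} 63, 3--42.

Klusowski, J.\ M.\ (2021). Sharp analysis of a simple model for random forests. \emph{Proceedings of AISTATS}.

Last, G.\ and M.\ Penrose (2017). \emph{Lectures on the Poisson Process}. Cambridge University Press.

Lin, Y.\ and Y.\ Jeon (2006). Random forests and adaptive nearest neighbors. \emph{Journal of the American Statistical Association} 101, 578--590.

Mentch, L.\ and G.\ Hooker (2016). Quantifying uncertainty in random forests via confidence intervals and hypothesis tests. \emph{Journal of Machine Learning Research} 17(26), 1--41.

Nummelin, E.\ (1978). A splitting technique for Harris recurrent Markov chains. \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete} 43, 309--318.

Peng, W., T.\ Coleman, and L.\ Mentch (2022). Rates of convergence for random forests via generalized U-statistics. \emph{Electronic Journal of Statistics} 16, 232--292.

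Rassoul-Agha, F.\ and T.\ Sepp\"al\"ainen (2005). An almost sure invariance principle for random walks in a space-time random environment. \emph{Probability Theory and Related Fields} 133, 299--314.

Ross, N.\ (2011). Fundamentals of Stein's method. \emph{Probability Surveys} 8, 210--293.

Sexton, J.\ and P.\ Laake (2009). Standard errors for bagged and random forest estimators. \emph{Computational Statistics \& Data Analysis} 53, 801--811.

Shi, Z., C.\ Bhattacharjee, K.\ Balasubramanian, and W.\ Polonik (2024). Multivariate Gaussian approximation for random forest via region-based stabilization. arXiv:2403.09960.

Wager, S.\ and S.\ Athey (2018). Estimation and inference of heterogeneous treatment effects using random forests. \emph{Journal of the American Statistical Association} 113, 1228--1242.

Wang, Q.\ and B.\ Lindsay (2014). Variance estimation of a general U-statistic with application to cross-validation. \emph{Statistica Sinica} 24, 1117--1141.

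Xu, T., R.\ Zhu, and X.\ Shao (2022). On variance estimation of random forests with infinite-order U-statistics. arXiv:2202.09008.

Zincenko, F.\ (2023). Nonparametric estimation of conditional densities by generalized random forests. arXiv:2309.13251.

\endgroup
\end{document}
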